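\documentclass{amsart}
\title[Tropical covers and monodromies]{Tropical covers of a line and their monodromies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{2020 Mathematics Subject Classification:} Primary 14T15, Secondary 14N10, 05A15}
\keywords{Tropical covers, Hurwitz numbers, branch map, symmetric group}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}

\newcommand{\CL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Perm}{\mathbb{S}}
\newcommand{\Mg}{M_g^{\mathrm{trop}}}
\newcommand{\br}{\operatorname{br}^{\mathrm{trop}}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

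\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Buchholz and Markwig that the branch map on the moduli space of covers of a tropical line has constant degree. The proof is a double count in the symmetric group, and it shows at the same time that the degree is the triple Hurwitz number. It uses no wall-crossing, no algebraic moduli space and no earlier correspondence theorem. We also show that the weights of the moduli space must involve the full automorphism group of a cover, which is not always generated by wieners.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Mikhalkin \cite{Mi05}, many counts of algebraic curves have been translated into weighted counts of graphs. Such a tropical count can often be written as the degree of a map between polyhedral complexes. One then has to prove that this degree is the same over all general points.

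Hurwitz numbers are a basic example. They enumerate ramified covers of $\PP^1$, or equivalently factorizations of the identity in the symmetric group $\Perm_d$. Cavalieri, Johnson and Markwig \cite{CJM10} expressed double Hurwitz numbers as degrees of tropical branch maps. Bertrand, Brugall\'e and Mikhalkin \cite{BBM11} proved a correspondence theorem for arbitrary profiles, imposed at the ends of the target. Buchholz and Markwig \cite{BM15} constructed a moduli space of covers of the tropical line $\CL$, with three profiles at the ends and simple branch points moving along $\CL$. Their main result \cite[Theorem 3.3]{BM15} is that the branch map of this space has constant degree.

We know of two routes to this result. The proof in \cite{BM15} crosses walls. It reduces to one-dimensional moduli spaces, matches their rays with boundary points of a space of relative stable maps, and computes the multiplicities of three kinds of boundary points. A shorter route combines \cite[Lemmas 3.2 and 3.5]{BM15} with the correspondence theorem \cite[Theorem 2.11]{BBM11}. Here one attaches new ends to source and target, evaluates Hurwitz numbers at the new vertices and cancels them against new automorphisms. The correspondence theorem in turn is proved by cutting covers of a surface along circles and regluing them one circle at a time, keeping track of the automorphisms of the partially glued covers. Another proof of it goes through the Berkovich skeleton of the space of admissible covers \cite{CMR16}; see also \cite{Ro25} for the balancing of the weights used there.

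Our proof counts a single finite set. The branch points and the center cut $\CL$ into segments. We put a permutation on each segment, so that the three permutations at the center multiply to the identity and the two at a branch point differ by a transposition. This is a factorization of the identity, and \emph{the position of the branch points only affects the order of the factors}. The cycles of the permutations form the edges of a tropical cover. To count the factorizations that give a fixed cover, we write cycles on its edges, from the center outwards. The choices at the center give the local Hurwitz numbers. After that we only choose one letter from the cycle of each bounded edge, which gives the product of the edge weights.

The closest earlier argument is \cite[Lemma 4.2]{CJM10}, which treats a target with two ends by sweeping from one end to the other. We take from it the idea of sorting factorizations by their graphs, and the cut-and-join count. For one simple branch point on $\CL$, a count of marked permutations appears in \cite[Lemma 3.14]{BM15}. Building a cover by gluing $d$ copies of a tree is a device of Cools and Draisma \cite{CD18}, and our lattice index computation is a version of \cite[Remark 5.19]{CJM10}. The simplification comes from starting at the center and counting on a fixed graph. Transitivity is then automatic, equal weights need no special treatment, and automorphisms enter through one division. The only external result we use is the classical description of Hurwitz numbers by permutations. Some such input is unavoidable, since Hurwitz numbers occur in the weights.

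One point in the statement needs a correction. In \cite{BM15}, the factor $1/|\Aut(h)|$ in the weight of a cover $h$ is written as $2^{-k}$, where $k$ is the number of wieners. These two numbers can differ, and with $2^{-k}$ the theorem fails already for $d=2$. We prove it with $1/|\Aut(h)|$, for all genera and profiles. This includes every case in which the version with $2^{-k}$ is true (Remark \ref{rem-literal}).

Section \ref{sec-moduli} describes the moduli space and its weights, and compares the two automorphism factors. Section \ref{sec-branch} introduces the branch map and states the theorem. We then attach tropical covers to factorizations and carry out the count.

\section{The moduli space of covers of a tropical line}\label{sec-moduli}

We follow \cite[Section 2]{BM15}. Only covers in maximal cones contribute to the degree, so we describe only these in detail.

The tropical line $\CL$ consists of three rays $u$, $v$, $w$ glued at the center $c$. Fix integers $d\geq 1$ and $g\geq 0$, and a triple $\Delta=(\Delta_u,\Delta_v,\Delta_w)$ of partitions of $d$ whose parts carry distinct marks. We write $\#\Delta$ for the total number of parts and assume
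$$r:=\#\Delta+2g-2-d\geq 0.$$
A \emph{tropical curve} is a finite connected metric graph $\Gamma$, possibly with unbounded edges called \emph{ends}, together with an integer $g_V\geq 0$ for each vertex $V$. Its genus is $g(\Gamma)=b^1(\Gamma)+\sum_V g_V$.

\begin{definition}\label{def-cover}
A \emph{trivalent cover} with profile $\Delta$ is a continuous map $h:\Gamma\to\CL$ from a tropical curve with the following properties.
\begin{itemize}
\item Each edge $e$ is mapped affinely into a ray and stretched by a positive integer $w_e$, its \emph{weight}.
\item Each vertex $V$ is \emph{balanced}: the weights of the edges at $V$ that leave $h(V)$ in a given direction have a sum $d_V$ independent of the direction.
\item The ends over a ray $x$ are marked bijectively by the parts of $\Delta_x$, and the weight of an end equals its part.
\item Each vertex $V$ over $c$ satisfies $\val(V)+2g_V-2=d_V$. We call these vertices \emph{central}.
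\item All other vertices are trivalent of genus zero, and are labelled $V_1,V_2,\ldots$.
\end{itemize}
An \emph{isomorphism} of covers is an isometry over $\CL$ that preserves genera, marks and labels. We write $\Aut(h)$ for the automorphism group.
\end{definition}

The sum of $\val(V)+2g_V-2$ over all vertices is $\#\Delta+2g(\Gamma)-2$. The central vertices contribute $\sum d_V=d$, and every other vertex contributes $1$. Hence
\begin{equation}\label{eq-genus}
g(\Gamma)=g\quad\Longleftrightarrow\quad \Gamma\text{ has exactly $r$ labelled vertices.}
\end{equation}
We orient all edges away from $c$. Every bounded edge is then incoming at exactly one $V_i$. By balancing, each $V_i$ has two edges of weights $a$ and $b$ on one side, and one edge of weight $a+b$ on the other.

\begin{definition}\label{def-index}
The \emph{combinatorial type} $\alpha$ of a trivalent cover of genus $g$ is obtained by forgetting the lengths. Let $E$ be its set of bounded edges. Let $\Gamma'$ arise from $\Gamma$ by deleting the ends and merging all central vertices into one vertex $V_0$. Choose a basis of $H_1(\Gamma',\ZZ)\subset\ZZ^E$, and let $C:\ZZ^E\to\ZZ^m$ be the matrix with this basis as its rows. We put
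$$W=\operatorname{diag}(w_e)_{e\in E},\qquad A_\alpha=CW,\qquad I_\alpha=[\ZZ^m:A_\alpha\ZZ^E].$$
\end{definition}

For a vector $l$ of edge lengths, $A_\alpha l=0$ says that the images of the loops of $\Gamma'$ close up. So the covers of type $\alpha$ form the cone $D_\alpha=\RR_{>0}^E\cap\ker A_\alpha$, with lattice $\Lambda_\alpha=\ZZ^E\cap\ker A_\alpha$. The \emph{moduli space} $\Mg(\CL,\Delta)$ is the polyhedral complex with these maximal cones. Their faces parametrize covers in which some edges have been contracted; a merged vertex inherits all labels of its constituents.

\begin{definition}\label{def-hurwitz}
The \emph{Hurwitz number} $H^g_d(\Delta)$ counts connected covers $f$ of $\PP^1$ of degree $d$ and genus $g$ with profiles $\Delta_u,\Delta_v,\Delta_w$ over $0,1,\infty$, simple ramification over $r$ further fixed points and no other ramification. The preimages of $0,1,\infty$ are marked by the parts of $\Delta$, and $f$ has weight $1/|\Aut(f)|$.
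\end{definition}

\begin{remark}\label{rem-classical}
We multiply permutations from right to left and regard fixed points as cycles. A \emph{marked permutation of type $\Delta_x$} is a permutation with a bijection between its cycles and the parts of $\Delta_x$, such that the length of each cycle equals its part. We use two classical consequences of the Riemann existence theorem and the Riemann--Hurwitz formula; see \cite[Chapter 7]{CM16} or \cite[Chapter 1]{LZ04}.
\begin{enumerate}
\item[(H1)] The number $d!\cdot H^g_d(\Delta)$ counts the tuples in $\Perm_d$, consisting of three marked permutations of types $\Delta_u,\Delta_v,\Delta_w$ and $r$ transpositions, that generate a transitive group and multiply to the identity in a prescribed order.
\item[(H2)] If three permutations of $n$ letters generate a transitive group and multiply to the identity, then they have $n+2-2g'$ cycles in total, for some integer $g'\geq 0$.
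\end{enumerate}
Statement (H1) is usually given without marks; these multiply both sides by the same factor. Any order may be prescribed, since the bijection $(\rho,\pi)\mapsto(\pi,\pi^{-1}\rho\pi)$ exchanges the types of two neighbouring factors while preserving their product and the group they generate.
\end{remark}

\begin{definition}\label{def-weight}
For a central vertex $V$, the weights of the adjacent edges form a triple $\Delta_V$ of partitions of $d_V$, marked by these edges. Put $H_V=H^{g_V}_{d_V}(\Delta_V)$. Since $\val(V)+2g_V-2=d_V$, this Hurwitz number involves no simple branch points. The \emph{weight} of $D_\alpha$ is
$$\omega(\alpha)=\frac{1}{|\Aut(h)|}\cdot I_\alpha\cdot\prod_{V\text{ central}}H_V,$$
where $h$ is any cover of type $\alpha$.
\end{definition}

\subsection{Comparing the automorphism factors}\label{subsec-aut}

A \emph{wiener} is a pair of edges with the same endpoints and the same weight \cite{CJM10}. If $h$ has $k$ wieners, then exchanging the two edges of each generates a subgroup of $\Aut(h)$ of order $2^k$. In \cite[Remark 2.13 and the proof of Lemma 3.5]{BM15} this subgroup is taken to be all of $\Aut(h)$, and accordingly \cite[Definition 2.23]{BM15} has $2^k$ in place of $|\Aut(h)|$.

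The two agree if some ray has no labelled vertex above it. Then every central vertex is adjacent to a marked end, so automorphisms fix all vertices and can only exchange parallel edges. In general, however, central vertices can be exchanged too.

\begin{example}\label{ex-aut}
Let $d=g=2$ and $\Delta=((2),(2),(2))$, so that $r=3$. Figure \ref{fig-covers} shows two trivalent covers. The left one has no wiener, but exchanging its two central vertices gives $|\Aut(h)|=2$. The right one has two wieners and $|\Aut(h)|=4$. In both, $H_V=1$ for every central vertex.
\end{example}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.9,every node/.style={font=\small}]
\begin{scope}
\draw (-0.2,0.2)--(-1.3,0)--(0.2,-0.2);
\draw (-0.2,0.2)--(0,-1.3)--(0.2,-0.2);
\draw (-0.2,0.2)--(1,1)--(0.2,-0.2);
\draw (-1.3,0)--node[above]{$2$}(-2.2,0);
\draw (0,-1.3)--node[left]{$2$}(0,-2);
\draw (1,1)--node[above left]{$2$}(1.6,1.6);
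\fill (-1.3,0) circle (2pt) node[below]{$V_1$};
\fill (0,-1.3) circle (2pt) node[right]{$V_2$};
\fill (1,1) circle (2pt) node[below right]{$V_3$};
\draw[fill=white] (-0.2,0.2) circle (2.5pt);
\draw[fill=white] (0.2,-0.2) circle (2.5pt);
\end{scope}
\begin{scope}[xshift=7.3cm]
\draw (0,0) to[bend left=40] (-1,0);
\draw (0,0) to[bend right=40] (-1,0);
\draw (-1,0)--node[above]{$2$}(-1.9,0);
\draw (-1.9,0) to[bend left=40] (-2.9,0);
\draw (-1.9,0) to[bend right=40] (-2.9,0);
\draw (-2.9,0)--node[above]{$2$}(-3.8,0);
\draw (0,0)--node[right]{$2$}(0,-2);
\draw (0,0)--node[above left]{$2$}(1.6,1.6);
\fill (-1,0) circle (2pt) node[below=3pt]{$V_1$};
\fill (-1.9,0) circle (2pt) node[below=3pt]{$V_2$};
\fill (-2.9,0) circle (2pt) node[below=3pt]{$V_3$};
\draw[fill=white] (0,0) circle (2.5pt);
\end{scope}
\end{tikzpicture}
\end{center}
\caption{Two covers of degree $2$ and genus $2$. Central vertices are white, all vertices have genus zero, and edges without a number have weight $1$. The ray $u$ points to the left.}
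\label{fig-covers}
\end{figure}

\section{The branch map}\label{sec-branch}

\begin{definition}
The \emph{branch map} $\br:\Mg(\CL,\Delta)\to\CL^r$ sends a cover $h$ to $(h(V_1),\ldots,h(V_r))$.
\end{definition}

On $D_\alpha$, we use the distances $t_i$ from $c$ to $h(V_i)$ as coordinates on the target. Then $\br$ is linear, and its \emph{multiplicity} is $\mult_{D_\alpha}\br=[\ZZ^r:\br(\Lambda_\alpha)]$.

A point $P=(p_1,\ldots,p_r)\in\CL^r$ is \emph{in general position} if $c,p_1,\ldots,p_r$ are distinct. Contracting an edge moves a label to $c$ or brings two labels together. So the fiber over such a point consists of trivalent covers, taken up to isomorphism. Writing $\alpha(h)$ for the type of $h$, the \emph{degree} at $P$ is
$$\deg_P(\br)=\sum_{h\,:\,\br(h)=P}\omega(\alpha(h))\cdot\mult_{D_{\alpha(h)}}\br.$$

The following formula is \cite[Lemma 3.2]{BM15}. We include a proof.

\begin{lemma}\label{lem-index}
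For each maximal cone $D_\alpha$, we have $I_\alpha\cdot\mult_{D_\alpha}\br=\prod_{e\in E}w_e$.
\end{lemma}

\begin{proof}
For $t=(t_1,\ldots,t_r)$ put $t_0=0$, and let $(\delta t)_e=t_j-t_i$ for an edge $e$ of $\Gamma'$ from $V_i$ to $V_j$. Since $\Gamma'$ is connected and $H^1(\Gamma',\ZZ)=\Hom(H_1(\Gamma',\ZZ),\ZZ)$, the sequence
$$0\longrightarrow\ZZ^r\stackrel{\delta}{\longrightarrow}\ZZ^E\stackrel{C}{\longrightarrow}\ZZ^m\longrightarrow 0$$
is exact. The branch map sends $l\in\ker(CW)$ to the unique $t$ with $\delta t=Wl$. Thus $\br(\Lambda_\alpha)=\delta^{-1}(W\ZZ^E)$, and we obtain an exact sequence
$$0\longrightarrow\ZZ^r/\br(\Lambda_\alpha)\longrightarrow\ZZ^E/W\ZZ^E\longrightarrow\ZZ^m/A_\alpha\ZZ^E\longrightarrow 0.$$
The three groups have orders $\mult_{D_\alpha}\br$, $\prod_e w_e$ and $I_\alpha$.
\end{proof}

The next theorem contains both the invariance \cite[Theorem 3.3]{BM15} and the correspondence \cite[Theorem 3.6]{BM15}.

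\begin{thm}\label{thm}
For every $P\in\CL^r$ in general position,
$$\deg_P(\br)=H^g_d(\Delta).$$
In particular, the branch map has constant degree.
\end{thm}

The same value is taken at any other point that has no preimage in a cone of lower dimension. Indeed, $\br$ is linear and injective on each of the finitely many maximal cones, so the degree is locally constant near such a point.

\begin{remark}\label{rem-literal}
Let $\omega'$ be the weight with $2^k$ in place of $|\Aut(h)|$, and consider Example \ref{ex-aut}. In degree $2$, the weights over a ray alternate between $(2)$ and $(1,1)$ at the branch points, and a central vertex cannot be six-valent. So each of the two covers is alone in its fiber. By Lemma \ref{lem-index}, the degrees computed with $\omega'$ are $1$ on the left and $\frac14\cdot 2=\frac12$ on the right. With $\omega$, both are $\frac12$.

For arbitrary $g$ and $\Delta$, Section \ref{subsec-aut} gives $\omega'\geq\omega$, with equality when all branch points lie on $u$. By Theorem \ref{thm}, the degree computed with $\omega'$ is therefore $H^g_d(\Delta)$ at such points. If $\omega'(\alpha)\neq\omega(\alpha)$, it is larger at general points of $\br(D_\alpha)$. Hence it is constant if and only if $\omega'=\omega$ on all maximal cones.
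\end{remark}

\subsection{Monodromies along the line}

Fix $P$ in general position. Removing $c,p_1,\ldots,p_r$ from $\CL$ leaves $r+3$ open \emph{segments}. We denote the two segments at $p_i$ by $i^-$ and $i^+$, where $i^-$ is closer to $c$. On a ray $x$, let $x_0$ be the segment at $c$ and $x_\infty$ the unbounded one; these may coincide.

\begin{definition}
A \emph{monodromy} for $P$ is a family $\sigma=(\sigma_s)$ of elements of $\Perm_d$, one for each segment $s$, with markings as in (M3), such that
\begin{enumerate}
\item[(M1)] $\sigma_{u_0}\sigma_{v_0}\sigma_{w_0}=\id$;
\item[(M2)] for each $i$, we have $\sigma_{i^-}=\tau_i\,\sigma_{i^+}$ with a transposition $\tau_i$;
\item[(M3)] for each ray $x$, the permutation $\sigma_{x_\infty}$ is marked of type $\Delta_x$;
\item[(M4)] the $\sigma_s$ generate a transitive group.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem-total}
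There are exactly $d!\cdot H^g_d(\Delta)$ monodromies for $P$.
\end{lemma}

\begin{proof}
By (M2), the family $(\sigma_s)$ and the tuple $(\sigma_{u_\infty},\sigma_{v_\infty},\sigma_{w_\infty},\tau_1,\ldots,\tau_r)$ determine each other and generate the same group. Let $T_x$ be the product of the $\tau_i$ with $p_i\in x$, written from left to right by increasing distance from $c$. Then (M1) reads
$$T_u\,\sigma_{u_\infty}\cdot T_v\,\sigma_{v_\infty}\cdot T_w\,\sigma_{w_\infty}=\id,$$
and (H1) applies.
\end{proof}

Multiplication by a transposition joins two cycles or cuts one, and leaves all other cycles unchanged. Both cases are described by the identity
\begin{equation}\label{eq-cutjoin}
(j_1\ k_1)\cdot(j_1\,\ldots\,j_a)(k_1\,\ldots\,k_b)=(j_1\,\ldots\,j_a\ k_1\,\ldots\,k_b).
\end{equation}

Let $\sigma$ satisfy (M1)--(M3). For $y\in\CL$, let $G_y$ be the group generated by the $\sigma_s$ with $y\in\overline{s}$. Define a graph with a projection $h_\sigma:\Gamma_\sigma\to\CL$ by
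$$\Gamma_\sigma=\bigl(\CL\times\{1,\ldots,d\}\bigr)/\sim,\qquad (y,j)\sim(y,k)\ \Longleftrightarrow\ k\in G_y\cdot j.$$
Its points over $y$ are the orbits of $G_y$. We equip it with the following data.
\begin{itemize}
\item Over a segment $s$ there is one strand for each cycle of $\sigma_s$. Its weight is the length of the cycle, and this determines its metric. The unbounded strands are marked by (M3).
\item Over $p_i$, the three cycles involved in \eqref{eq-cutjoin} meet in a trivalent vertex $V_i$, to which we give genus zero. Every other point over $p_i$ connects two strands with the same cycle, and we regard it as an interior point of an edge. Thus each edge carries a well-defined cycle.
\item A point $V$ over $c$ is an orbit of $\langle\sigma_{u_0},\sigma_{v_0},\sigma_{w_0}\rangle$, say of size $d_V$. Its valence is the total number of cycles of the three permutations on this orbit. By (M1) and (H2), the equation $\val(V)+2g_V-2=d_V$ defines an integer $g_V\geq 0$, which we take as its genus.
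\end{itemize}

\begin{lemma}\label{lem-cover}
The graph $\Gamma_\sigma$ is connected if and only if \textup{(M4)} holds. In this case $h_\sigma$ is a trivalent cover of genus $g$ and profile $\Delta$ with $\br(h_\sigma)=P$.
\end{lemma}

\begin{proof}
The graph is the union of the images of the $d$ connected sheets $\CL\times\{j\}$. Two of them meet exactly if their letters share an orbit of some $G_y$. So the components of $\Gamma_\sigma$ correspond to the orbits of the group generated by all $\sigma_s$. Each vertex is balanced, because in each direction the cycles of the adjacent edges partition its orbit. The other conditions of Definition \ref{def-cover} hold by construction, and the genus is $g$ by \eqref{eq-genus}.
\end{proof}

\subsection{The proof of Theorem \ref{thm}}

It remains to count the monodromies that give a fixed cover.

\begin{prop}\label{prop-count}
Let $h:\Gamma\to\CL$ be a trivalent cover with $\br(h)=P$. The number of monodromies $\sigma$ with $h_\sigma\cong h$ is
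$$\frac{d!}{|\Aut(h)|}\cdot\prod_{V\textup{ central}}H_V\cdot\prod_{e\in E}w_e.$$
\end{prop}

\begin{proof}
We count pairs $(\sigma,\phi)$ of a monodromy and an isomorphism of covers $\phi:\Gamma\to\Gamma_\sigma$. Each $\sigma$ with $h_\sigma\cong h$ occurs in exactly $|\Aut(h)|$ pairs.

A pair assigns to every edge $e$ of $\Gamma$, bounded or not, a cycle $z_e$ of length $w_e$, namely the cycle of $\phi(e)$. This assignment has two properties.
\begin{enumerate}
\item[(a)] The letters $1,\ldots,d$ are partitioned into sets $O_V$, one for each central vertex $V$. For each ray, the cycles of the edges leaving $V$ over this ray form the cycle decomposition of a permutation of $O_V$. These three permutations generate a transitive group on $O_V$, and their product in the order $u,v,w$ is the identity.
\item[(b)] The cycles of the three edges at each $V_i$ have the form
$$(j_1\,\ldots\,j_a),\qquad(k_1\,\ldots\,k_b),\qquad(j_1\,\ldots\,j_a\ k_1\,\ldots\,k_b).$$
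\end{enumerate}

Conversely, let $(z_e)$ satisfy (a) and (b). The cycles of the edges over any segment $s$ partition $\{1,\ldots,d\}$: this holds next to $c$ by (a) and propagates outwards by (b). Let $\sigma_s$ be their product. Then (a) gives (M1), (b) and \eqref{eq-cutjoin} give (M2), and the marks of the ends give (M3). Send the point of $e$ over $y$ to the class of $(y,j)$, where $j$ is any letter of $z_e$. By (a) and (b), this identifies $\Gamma$ with $\Gamma_\sigma$, preserving weights, marks and labels. The genera of the central vertices agree, as they are determined by valence and local degree. Since $\Gamma$ is connected, (M4) follows from Lemma \ref{lem-cover}. The two constructions are inverse to each other, so it suffices to count the assignments $(z_e)$.

We begin with the edges at the central vertices. There are $d!/\prod_V d_V!$ choices for the sets $O_V$. By (H1), there are $d_V!\cdot H_V$ choices for the cycles on each $O_V$. Together this gives $d!\cdot\prod_V H_V$ choices.

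Now visit the $V_i$ by increasing distance of $p_i$ from $c$. On reaching $V_i$ we know the cycles of its incoming edges, and we have to choose the outgoing ones subject to (b).
\begin{itemize}
\item Suppose two edges of weights $a$ and $b$ come in. Their cycles are disjoint. Choosing the outgoing cycle amounts to choosing the letter $j_1$ in the first and the letter $k_1$ in the second, which gives $ab$ choices.
\item Suppose one edge of weight $a+b$ comes in, and edges $e,e'$ of weights $a,b$ go out. Choosing $(z_e,z_{e'})$ amounts to choosing the letter $j_1$ of the incoming cycle at which the arc $z_e$ begins, which gives $a+b$ choices. This includes the case $a=b$, since $e$ and $e'$ are distinct edges of the fixed graph $\Gamma$.
\end{itemize}
In both cases the number of choices is the product of the incoming weights. Every bounded edge is incoming at exactly one $V_i$, and no end is. Hence there are $d!\cdot\prod_V H_V\cdot\prod_{e\in E}w_e$ pairs.
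\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
By Lemma \ref{lem-index} and Proposition \ref{prop-count}, a cover $h$ over $P$ contributes
$$\frac{1}{|\Aut(h)|}\cdot\prod_{V\text{ central}}H_V\cdot\prod_{e\in E}w_e=\frac{1}{d!}\cdot\#\{\sigma\mid h_\sigma\cong h\}$$
to $\deg_P(\br)$. By Lemma \ref{lem-cover}, every monodromy is counted for exactly one $h$ over $P$. By Lemma \ref{lem-total}, the contributions therefore add up to $H^g_d(\Delta)$.
\end{proof}

\begin{example}
Let $d=3$, $g=1$ and $\Delta=((3),(3),(2,1))$, so that $r=1$. Any permutations of these three types have a transposition as their product. So there are $2\cdot2\cdot3=12$ monodromies, and $H^1_3(\Delta)=2$.

If $p_1\in u$, there is one cover. It has bounded edges of weights $2$ and $1$, and $H_V=1$, so it accounts for all $3!\cdot1\cdot2=12$ monodromies. If $p_1\in w$, there are two covers. The first has one bounded edge of weight $3$ and $H_V=\frac13$, and accounts for $3!\cdot\frac13\cdot3=6$. The second has a wiener with edges of weight $1$ and $H_V=2$, and accounts for the other $\frac{3!}{2}\cdot2=6$.
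\end{example}

\end{document}
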